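\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Long-range order for hierarchical spins in diffusive fields]{Long-range order in an infinite hierarchical system of spins driven by diffusive fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of Dai Pra, Formentin and Pelino, in which ferromagnetic spins flip in a field generated by hierarchically interacting diffusions. We take infinitely many levels and no mean field limit: the branching number is large but fixed. The spin couplings decay with exponent $1+s$, and the field averaged over $n$ sites relaxes in time $n^z$. We prove that for $0\le z<s<1$ there are two ordered stationary states at low temperature and weak noise. If the same field is frozen in time, order is impossible for $s>(1-z)/2$. The motion of the field therefore defeats the Imry--Ma mechanism, and restores order up to the exponent $s=1$ at which it is lost without any field. No Gibbs measure is available for this dynamics. The proof is a renormalization of the flipping rates of blocks, with errors controlled uniformly in the level.
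\end{abstract}

\maketitle

\section{Motivation}

On a hierarchical lattice, sites are grouped in blocks of $N$, these blocks are grouped $N$ at a time in larger blocks, and so on. For linearly interacting diffusions, Dawson and Greven \cite{DG} showed that as $N\to\infty$ each level evolves on a time scale of its own, and that successive levels are linked by a renormalization map; see \cite{dH} for a survey. The purpose of such a map is to explain the long-time behavior of the infinite system.

Dai Pra, Formentin and Pelino \cite{DFP} brought this program to a nonlinear finite state dynamics, in which spins flip in a magnetic field produced by hierarchical Ornstein--Uhlenbeck diffusions. They obtained the limit $N\to\infty$ for one level, and for two levels at high temperature. They also conjectured a high temperature renormalization map for finitely many levels, and explored zero temperature numerically. Limits of this kind cannot tell whether the model itself, with $N$ fixed and infinitely many levels, has a phase transition. That is the question addressed here.

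Equilibrium theory gives a reason for doubt. Let the couplings decay like $r^{-1-s}$ with the distance $r$. Without a field, Dyson's hierarchical model orders exactly when $s<1$ \cite{Dy}. A static i.i.d.\ field moves the threshold to $s=1/2$, in agreement with the argument of Imry and Ma \cite{IM}. Order is absent above this value \cite{AW} and present below it, as proved on $\mathbb Z$ in \cite{COP,DHM} and on the hierarchical lattice in \cite{OO}. In our model the field averaged over $n$ sites has size $n^{-(1-z)/2}$ and relaxes in time $n^z$, with $0\le z<1$. Frozen at any instant, it destroys order for all $s>(1-z)/2$.

Our main result, Theorem \ref{main}, shows that the moving field does not: there are two ordered states whenever $z<s<1$. For every $z$, order thus persists up to Dyson's exponent, although the field on a large block is then typically far stronger than the coupling of that block to the rest of the system. For independent diffusions ($z=0$) the result covers all $0<s<1$. Time-dependent disorder and one-way couplings have been studied by nonrigorous methods, for instance in \cite{MD,VD,GL}. We know of no earlier proof that the motion of a random field restores order beyond the Imry--Ma threshold.

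The spins do not act back on the diffusions, so the dynamics does not derive from a Hamiltonian. Nor is there an erosion mechanism as in Toom's theorem \cite{To}, because a reversed block is itself metastable. One must show that such a block is repaired faster than it is created, when both rates are extremely small and neither can be computed. The stability theorem of \cite{CDR} for nonreversible perturbations concerns the uniqueness regime. A renormalization at fixed $N$ was carried out for the contact process in \cite{AS}. For reversible hierarchical spin dynamics, barriers were computed heuristically in \cite{MG} and rigorously, in finite volume, in \cite{dHJ}. We share with these works the picture of a block as a two-state system. The new ingredient is a recursion for the ratio of the two flipping rates, which needs no reversibility and can be iterated indefinitely.

Section \ref{model} defines the model and states the theorem. Section \ref{frozen} treats the frozen field. Section \ref{moving} treats the moving field: after some heuristics, we formulate the renormalization in Section \ref{renorm}, carry it out in Sections \ref{twostate}--\ref{memory}, and deduce the theorem in Section \ref{end}.

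\section{Introducing the model}\label{model}

The sites are the sequences $i=(i_1,i_2,\dots)$ in $\{0,\dots,N-1\}$ with finitely many nonzero entries. A \emph{$d$-block} is a maximal set of sites that agree in all coordinates after the $d$-th. We write $A_d(i)$ for the $d$-block containing $i$, and $(\Pi_dy)_i$ for the average of $y$ over $A_d(i)$. Each site carries a spin $\mu_i=\pm1$ and a real variable $x_i$, and $m_A$ is the average spin in a block $A$. The dynamics of \cite{DFP}, with infinitely many levels, is
\begin{equation}\label{dyn}
\begin{cases}
\mu_i\mapsto-\mu_i\ \text{ at rate }\ 1+\tanh(-\mu_iH_i),\qquad H=\sum_{d\ge1}\beta_d\,\Pi_d(\mu+x),\\[2pt]
dx_i=-\sum_{d\ge1}\alpha_dN^{1-d}\big(x_i-(\Pi_dx)_i\big)\,dt+\sigma\,dW_i,
\end{cases}
\end{equation}
where the $W_i$ are independent Brownian motions. We take
\[
\beta_d=\beta N^{-s(d-1)},\qquad \alpha_d=(1-N^{-z})N^{(1-z)(d-1)},
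\]
with $s>0$ and $0<z<1$. We also allow the limiting case $z=0$, defined by $dx_i=-x_i\,dt+\sigma\,dW_i$.

In all cases the components $(\Pi_j-\Pi_{j+1})x$, $j\ge0$, are independent Ornstein--Uhlenbeck processes with relaxation rates $r_j=N^{-zj}$. Their stationary variances per site are $\sigma^2(N^{-j}-N^{-j-1})/2r_j$, and these are summable. Throughout, $x$ is the centered stationary solution, the sum of these components. The spins feel it through
\begin{equation}\label{g}
g:=\sum_{d\ge1}\beta_d\Pi_dx=\sum_{j\ge1}\bar\beta_j(\Pi_j-\Pi_{j+1})x,\qquad \bar\beta_j:=\beta_1+\dots+\beta_j .
\end{equation}

To construct the spins, attach to each site two independent Poisson processes of unit intensity on $\mathbb R\times[0,2]$, the up marks and the down marks. An up mark $(t,y)$ sets $\mu_i=1$ if $y\le1+\tanh H_i(t-)$. A down mark sets $\mu_i=-1$ if $y\le1-\tanh H_i(t-)$. Since $\sum_d\beta_d<\infty$, Picard iteration gives a unique solution from every initial configuration. The construction is monotone in the initial configuration and in the field.

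Let $\mu^+$ and $\mu^-$ be the solutions started at time $0$ from all plus and all minus. Their difference $\delta(t)=\E[\mu_i^+(t)-\mu_i^-(t)]$ satisfies $\dot\delta\le-2(1-\sum_d\beta_d)\delta$. Hence the initial spins are forgotten when $\sum_d\beta_d<1$. At low temperature they are not.

\begin{thm}[Long-range order]\label{main}
Let $0\le z<s<1$. There is $N_0=N_0(s,z)$, and for every $N\ge N_0$ there is $\beta_*<\infty$, such that for $\beta\ge\beta_*$ and $\sigma^2\le N^{-6}\beta^{-1}$,
\[
\E[\mu_i^+(t)]=-\E[\mu_i^-(t)]\ge1-3e^{-\beta/20}\qquad\text{for all $i$ and all }t\ge0 .
\]
In particular \eqref{dyn} has two stationary solutions with the same diffusions and with opposite nonzero magnetizations.
\end{thm}

The two stationary solutions are the monotone limits obtained by sending the starting time to $-\infty$.

\begin{rem}
The proof needs $N$ large in terms of $s$ and $z$. We make no claim about the moving field when $s\le z$ or $s\ge1$. Section \ref{heur} explains why a different flipping mechanism can take over when $s<z$.
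\end{rem}

\section{The frozen field model}\label{frozen}

For comparison, replace $x(t)$ by $x(0)$ in the flip rates. The following is the Imry--Ma argument \cite{IM,AW}, which is short on this lattice.

\begin{prop}[No order in the frozen field]\label{IMprop}
Let $N\ge2$, $\beta,\sigma>0$, $0\le z<1$ and $s>(1-z)/2$. For the frozen field, $\E[\mu_i^+(t)-\mu_i^-(t)]\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $A=A_l(i)$ with $l\ge1$, and let $y$ be the average of $g$ over $A$. By \eqref{g}, $y$ is Gaussian with variance at least $\beta^2\sigma^2N^{-(1-z)l}/4$. Its covariance with $g_j$ is the same for all $j\in A$, so it is independent of $(g_j-y)_{j\in A}$. Fix these differences. The dynamics on $A$ with local fields $\sum_{d\le l}\beta_d\Pi_d\mu+g+u$, for a constant $u$, is an irreducible finite chain. Its stationary mean magnetization is $F(y+u)$ for a nondecreasing function $F$ with values in $[-1,1]$. The omitted couplings contribute at most $h=\sum_{d>l}\beta_d$ to the local fields. By monotonicity and homogeneity,
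\[
\limsup_{t\to\infty}\E[\mu_i^+(t)-\mu_i^-(t)]\le\E[F(y+h)-F(y-h)]\le\frac{4h}{\sqrt{2\pi\operatorname{Var}y}} .
\]
The right side is $O(N^{((1-z)/2-s)l})$. Let $l\to\infty$.
\end{proof}

Thus for $\max\{z,(1-z)/2\}<s<1$, and parameters as in Theorem \ref{main} with $\sigma>0$, the moving field permits order and the frozen field forbids it.

\section{The moving field model}\label{moving}

From now on the hypotheses of Theorem \ref{main} are in force. The letters $c,C$ denote positive absolute constants, which may change from line to line. Inequalities are asserted for $N\ge N_0(s,z)$ and then $\beta\ge\beta_*(N,s,z)$. The symbol $o(\cdot)$ refers to $N\to\infty$ and is uniform in $\beta$ and in the level.

\subsection{Heuristics}\label{heur}

Think of an $l$-block as a two-state system. In a field $v$ coming from the higher couplings, it turns up at a rate $p(v)$ and, by symmetry, turns down at rate $p(-v)$. Put $R(v)=\log[p(v)/p(-v)]$. Now couple $N$ such blocks with strength $b=\beta_{l+1}$ in an outer field $u$. The number of plus blocks is a birth and death chain, whose barrier for turning up is
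\begin{equation}\label{Sigma}
\Sigma(u)=\frac N{2b}\int_0^{b-u}R(v)\,dv .
\end{equation}
The function $R$ of the next level is the difference of two barriers,
\[
R'(u)\approx\Sigma(-u)-\Sigma(u)=\frac N{2b}\int_{b-u}^{b+u}R(v)\,dv .
\]
The relevant value of $u$ is $N^{-s}b$, so the bias is multiplied by about $N^{1-s}$ at each level. The formula involves only the values of $R$ near $b$, and not its derivative. We can therefore afford an error at each step, provided that we restart every time from the true rates, which are exactly symmetric.

The diffusions relax in a time polynomial in the volume, whereas a block lives for a stretched exponential time. They are thus averaged into $p$. They can also reverse an $l$-block directly by a large excursion, at an exponential cost of about $N^{(1-z)l}$. This is much more expensive than the barrier $N^{(1-s)l}$ when $z<s$.

\subsection{Decomposition of the field}

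\begin{lem}\label{rep}
The process $g$ has the law of
\[
g_i(t)=\sum_{j\ge1}\zeta_{A_j(i)}(t),\qquad \zeta_A(t)=\int_{-\infty}^tG_j(t-t')\cdot dW_A(t')\quad\text{for a $j$-block $A$}.
\]
Here the $W_A$ are independent planar Brownian motions. Each component of $G_j(t)$ is nonnegative and, together with its derivative, is bounded in absolute value by $4\beta\sigma N^{-j/2}e^{-r_jt}$.
\end{lem}

\begin{proof}
Put $f_j(\omega)=\bar\beta_j^2/(\omega^2+r_j^2)$, with $\bar\beta_0=0$. By \eqref{g} and summation by parts, the spectral density of $g$ is $\sigma^2\sum_{j\ge1}(f_j-f_{j-1})\Pi_j$. The boundary term vanishes because $z<1$. Moreover
\[
f_j-f_{j-1}=\frac{\bar\beta_j^2-\bar\beta_{j-1}^2}{\omega^2+r_j^2}+\frac{\bar\beta_{j-1}^2(r_{j-1}^2-r_j^2)}{(\omega^2+r_j^2)(\omega^2+r_{j-1}^2)} .
\]
So we may take
\[
G_j(t)=\sigma N^{-j/2}\Big(\sqrt{\bar\beta_j^2-\bar\beta_{j-1}^2}\,e^{-r_jt},\ \ \bar\beta_{j-1}\sqrt{\tfrac{r_{j-1}+r_j}{r_{j-1}-r_j}}\,\big(e^{-r_jt}-e^{-r_{j-1}t}\big)\Big),
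\]
with second component zero if $z=0$. The bounds follow from $\bar\beta_j\le2\beta$ and, for $z>0$, from $r_j\le r_{j-1}/2$.
\end{proof}

We work with this version of $g$. The \emph{noise} consists of the marks and the $W_A$, and $(\mathcal F_t)$ is the filtration of its increments. Set
\[
\eta=N^{-(1+s)/2},\qquad\gamma=\tfrac14\min\{s,1-s\},\qquad\nu=\tfrac14(s-z),\qquad J=\lceil s/\nu\rceil,
\]
\[
b_l=\beta_{l+1},\qquad\varepsilon_j=\beta N^{-2-\nu j},\qquad\ell_l=\beta N^{(J+1)l}.
\]
Let $\zeta^{[l]}_A$ be $\zeta_A$ with its kernel restricted to $[0,\ell_l]$, and let $[y]_j$ be $y$ clipped to $[-\varepsilon_j,\varepsilon_j]$. At level $l$ we use the field
\[
g_i^{[l]}=\sum_{1\le j\le l}\zeta^{[l]}_{A_j(i)}+\sum_{l<j\le Jl}\big[\zeta^{[l]}_{A_j(i)}\big]_j,\qquad g^{[0]}=0 .
\]
It is an odd function of the Brownian motions. Its range of dependence in time is $\ell_l$, and it is independent in different $Jl$-blocks.

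A function of the noise is \emph{increasing} if it does not decrease when up marks are added, down marks are removed, or the processes $\zeta_A^{[l]}$ are raised pointwise. We use the Harris inequality: bounded increasing functions are positively correlated. This holds for Poisson processes \cite[Theorem 20.4]{LP}, for Gaussian families with nonnegative covariances \cite{Pi}, and hence for independent collections of these. As the kernels are nonnegative, it remains valid after conditioning on the Brownian increments in given time intervals.

\subsection{Renormalization theory}\label{renorm}

The \emph{level $l$ dynamics} on an $l$-block, with \emph{input} $u=(u_i(t))$, is the construction of Section \ref{model} with $H_i$ replaced by
\[
\sum_{d\le l}\beta_d(\Pi_d\mu)_i+g_i^{[l]}(t)+u_i(t).
\]
Inputs are predictable and initial states are adapted. Time is cut into \emph{windows} $((w-1)T_l,wT_l]$, $w\in\mathbb Z$, whose length is defined below. Windows of level $0$ are called \emph{ticks}. A process on a block is \emph{plus} in a window if the time average of its magnetization there is $\ge0$, and \emph{minus} if it is $\le0$.

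For an $l$-block $a$ and a constant $v$, let $X_{a,w}^{v,\pm}$ be the level $l$ process with input $v$, started from all plus or all minus at the beginning of window $w$. Define the events
\[
U_{a,w}^v=\{X_{a,w-1}^{v,-}\text{ is plus in window }w\},\qquad D_{a,w}^v=\{X_{a,w-1}^{v,+}\text{ is minus in window }w\}.
\]
The first is increasing and the second is decreasing. By symmetry they define a single nondecreasing function
\[
p_l(v)=\P(U_{a,w}^v)=\P(D_{a,w}^{-v}).
\]
We put
\[
\Gamma_l=-\log p_l(0),\qquad R_l(v)=\log\frac{p_l(v)}{p_l(-v)},\qquad\rho_l=R_l(b_l),
\]
and define the window lengths recursively by
\[
T_0=e^{-N^s\beta},\qquad T_{l+1}=q_l^4\,T_l,\qquad q_l=4\big\lceil\exp(N^{1-\gamma}\rho_l)\big\rceil .
\]
Finally, for a tick $\tau$ in window $w$, let $\Delta_a(\tau)$ be the supremum over $\tau$ of $1-m_a$ for the process $X_{a,w-1}^{-2b_l,+}$.

We drop the index $l$ when no confusion is possible, and mark quantities of level $l+1$ with a prime.

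\begin{thm}[Renormalization]\label{RG}
The following hold at every level $l\ge0$.
\begin{itemize}
\item[(H1)] \emph{Rates.} We have
\[
R(1.01b)-R(0.99b)\le\frac\rho{10},\qquad R(b/2)\ge\frac\rho4,\qquad R(v)\le\Big(\frac{2v}b+N^{-\gamma}\Big)\rho\quad\text{for }0\le v\le2b,
\]
\[
\frac{N^s\rho}{20}\le\Gamma\le N^s\rho,\qquad T\le e^\Gamma T_0,\qquad\beta\Big(\frac{N^{1-s}}2\Big)^l\le\rho\le3\beta(2N^{1-s})^l .
\]
\item[(H2)] \emph{Fluctuations.} Let $\theta=10^{-4}N^s\rho$ and $\kappa=e^{-\beta}+\sum_{j<l}e^{-\rho_j/20}$. For distinct $l$-blocks $a_1,\dots,a_n$ and arbitrary ticks $\tau_1,\dots,\tau_n$,
\[
\E\exp\Big(\theta\sum_{i=1}^n\Delta_{a_i}(\tau_i)\Big)\le e^{n\theta\kappa}.
\]
\item[(H3)] \emph{Loss of memory.} Let $|v|\le2b$ and let $X$ be a level $l$ process on $a$ with any input $u$. Given $\mathcal F_{(w-1)T}$, the probability that the following three things all happen is at most $\exp(-e^\rho)$: $v\le u\le2b$ throughout window $w$; $X$ is plus in this window; the inequality $X(wT)\ge X_{a,w}^{v,+}(wT)$ fails.
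\end{itemize}
Moreover, for $0\le u\le2b'$,
\begin{equation}\label{map}
-CN^{-\gamma}\le\frac1{N^{1-s}\rho}\Big(R'(u)-\frac N{2b}\int_{b-u}^{b+u}R(v)\,dv\Big)\le CN^{-2\gamma}.
\end{equation}
\end{thm}

The proof is by induction on $l$, and it starts from single spins.

\begin{lem}\label{base}
Properties (H1)--(H3) hold at level $0$.
\end{lem}

\begin{proof}
The event $U^v_{a,w}$ requires a successful up mark within time $3T_0/2$ of the start. One such mark suffices if there are no down marks in the two windows. Hence $p(v)=\frac32T_0(1+\tanh v)(1+O(T_0))$. This gives $R(v)=2v+O(T_0)$ and $\Gamma=N^s\beta+O(1)$, and (H1) follows.

Next, $\Delta_a\le2$, and $\Delta_a=0$ unless there is a down mark in the two windows. Marks at different sites are independent and $1+4T_0e^{2\theta}\le\exp(\theta e^{-\beta})$, so (H2) holds.

The event in (H3) is empty. Indeed, a spin that is plus in the window equals $1$ at some time, and from then on it dominates $X_{a,w}^{v,+}$.
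\end{proof}

In Sections \ref{twostate}--\ref{memory} we assume (H1)--(H3) up to level $l$ and prove them at level $l+1$. Put $M=q^4$ and $\Lambda=e^{\eta\rho}$. We use the following consequences of (H1) without further comment.
\begin{itemize}
\item On $[-2b,2b]$ we have $|R|\le5\rho$ and $|\log p+\Gamma|\le5\rho$. Also $\rho=o(\Gamma)$, $\kappa\le3e^{-\beta/20}\le1/N$, and $1\ll\eta N\ll N^{1-s}$.
\item The numbers $N^{J(l+1)}$, $\ell_{l+1}$ and $1/b$ are bounded by a power of $\rho$ that depends only on $s$ and $z$. In particular they are much smaller than $\Lambda$.
\item We have $\log(T'/T_0)=o(N\rho)$. On the other hand, $q^{1/2}$ exceeds both $\ell_{l+1}/T$ and $\exp(CN^{1-s}\rho+CN^{(1+s)/2}\rho)$, and hence also $\Lambda e^\Gamma$.
\end{itemize}
The last point, applied at the previous level, gives $\ell_l\le T$ for $l\ge1$. Therefore the events $U,D$ and the variables $\Delta$ of window $w$ depend only on the noise in windows $w-2,w-1,w$. \emph{They are independent for windows at distance $3$ or more.} We call an event \emph{negligible} if its probability is at most $\exp(-\sqrt\Lambda)$.

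\subsection{Blocks as two-state systems}\label{twostate}

Let $B$ be an $(l+1)$-block. Its \emph{subblocks} are the $N$ blocks of level $l$ that it contains. In the level $l+1$ dynamics with input $u$, each subblock follows the level $l$ dynamics with the \emph{inner input}
\[
u+b\,m_B+g^{[l+1]}-g^{[l]} .
\]
We shall also use the \emph{floored} dynamics, in which $m_B$ is replaced here by $\max\{m_B,3/4\}$. It is monotone too. The next lemma is where the conditions $z<s$ and $\beta\sigma^2\le N^{-6}$ are used.

\begin{lem}\label{field}
Let $I$ be a time interval of length at most $2T'$. There is an event $\mathcal L_B$, determined by $W_B$ alone and of probability at most $e^{-100N\rho}$, such that $|g^{[l+1]}-g^{[l]}|\le\eta b$ on $B\times I$ outside $\mathcal L_B$ and a negligible event.
\end{lem}

\begin{proof}
Restrict $G_j$ to an interval with left endpoint $t_1$, and put $V=\beta^2\sigma^2N^{-(1-z)j}e^{-2r_jt_1}$. The resulting Gaussian process has variance at most $CV$, and its increments over a time $h\le1$ have variance at most $CVh$. By Dudley's bound and the Borell--TIS inequality \cite{AT}, its absolute value exceeds $y$ somewhere in a unit interval with probability at most $Ce^{-cy^2/V}$.

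Let $\mathcal L_B=\{\sup_I|\zeta_B^{[l+1]}|>\varepsilon_{l+1}\}$. For $j=l+1$ and $t_1=0$,
\[
\varepsilon_{l+1}^2/V=\sigma^{-2}N^{-4}N^{(1-s+2\nu)(l+1)}\ge N^2\rho/3,
\]
which gives the bound on $\P(\mathcal L_B)$. Outside $\mathcal L_B$, clipping the term $j=l+1$ of $g^{[l+1]}$ does not change it. The terms $j>Jl$ then contribute at most $\sum_{j>Jl}\varepsilon_j\le\eta b/2$ to the difference.

For $1\le j\le Jl$, the process $\zeta_A^{[l+1]}-\zeta_A^{[l]}$ has $t_1=\ell_l$. Since $r_j\ell_l\ge\beta N^l\ge\rho/3$, we get $V\le e^{-\rho/2}$. Outside a negligible event, all these processes are therefore bounded by $\eta b/(2Jl)$ on $I$. Clipping does not increase differences, and the lemma follows.
\end{proof}

Different subblocks share part of their field. We now show that this rarely makes them flip together. Let $Y_w$ be the maximum of $\sum_{a\subset B}\Delta_a(\tau)$ over the ticks of window $w$.

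\begin{lem}[Coincidences]\label{coinc}
For $y\ge\eta N$ we have $\P(Y_w>y)\le e^{-cy\Gamma}$. For $k\ge2$ distinct $l$-blocks $a_i$ and arbitrary windows $w_i$,
\begin{equation}\label{multi}
\P\Big(\bigcap_{i=1}^kD_{a_i,w_i}^{-2b}\Big)\le e^{-\Gamma-ck\Gamma}.
\end{equation}
\end{lem}

\begin{proof}
A window has at most $e^\Gamma$ ticks, so (H2) gives $\P(Y_w>y)\le e^{\Gamma-\theta(y-1)}$. This proves the first claim.

On $D_{a,w}^{-2b}$, the mean of $\Delta_a(\tau)$ over the ticks of window $w$ is at least $1$. By Jensen's inequality and (H2), the left side of \eqref{multi} is at most $e^{-k\theta(1-\kappa)}\le e^{-c_1k\Gamma}$, where $c_1=10^{-4}/2$.

This bound can be improved for two blocks. Let $A$ be the smallest block containing $a_1$ and $a_2$. Condition on the Brownian motions attached to $A$ and to the blocks containing $A$. The conditional probability $Q_w$ of $D_{a,w}^{-2b}$ is the same for all $a\subset A$, and events in different children of $A$ are conditionally independent. Taking one $l$-block in each child gives $\E Q_w^N\le e^{-c_1N\Gamma}$. Also $\E Q_w\le e^{-\Gamma+5\rho}$. By Cauchy--Schwarz and stationarity, the probability of the two events is
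\[
\E[Q_{w_1}Q_{w_2}]\le\E Q_w^2\le e^{-c_1\Gamma/2}\,\E Q_w+\P(Q_w>e^{-c_1\Gamma/2})\le e^{-(1+c_1/3)\Gamma}.
\]
Use this bound for $k\le2/c_1$, and the previous one for larger $k$.
\end{proof}

Each argument below concerns a level $l+1$ process on $B$, floored or not, with input in $[-2b',2b']$, during a time of at most $2T'$. It involves at most $CN$ constants $v\in[-2b,2b]$, among them $\pm2b$ and $b/2$. Put $L(v)=\lceil3\Lambda/p(v)\rceil$. The \emph{good event} is the intersection of the following.
\begin{itemize}
\item[(G1)] $|g^{[l+1]}-g^{[l]}|\le\eta b$ on $B$. In particular the inner input lies in $[-2b,2b]$.
\item[(G2)] For no subblock, window and constant does the event in (H3), or its mirror image under the exchange of plus and minus, occur.
\item[(G3)] For each subblock $a$ and each constant $v$, every run of $L(v)$ windows contains a window $w$ for which $U_{a,w}^v$ occurs.
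\end{itemize}
A given run violates (G3) with probability at most $(1-p(v))^{L(v)/3}\le e^{-\Lambda}$. By Lemma \ref{field} and (H3), the good event therefore fails only on $\mathcal L_B$ or on a negligible event. Its complement has probability at most $2e^{-100N\rho}$. The same bound holds conditionally on $\mathcal F_t$ if the time interval begins after $t+\ell_{l+1}+2T$.

Let $K_w$ be the number of subblocks that are not plus in window $w$. A subblock \emph{falls} in window $w$ if it is plus in window $w-1$ but not in window $w$. On the good event the following rules hold.
\begin{itemize}
\item[(R1)] Suppose that the inner input is at least $v$ in windows $w-1$ and $w$. Then $a$ can fall in window $w$ only if $D_{a,w}^v$ occurs, and $a$ is plus in window $w$ if $U_{a,w}^v$ occurs.
\item[(R2)] During a tick $\tau$ of window $w$,
\[
N(1-m_B)\le2K_{w-1}+\sum_{a\subset B}\Delta_a(\tau)\le2K_{w-1}+Y_w .
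\]
At most $Y_w$ subblocks fall in window $w$.
\end{itemize}
Indeed, by (G2) and monotonicity, a subblock that is plus in window $w-1$ dominates $X_{a,w-1}^{v,+}$ during window $w$. This gives the first half of (R1) and, with $v=-2b$, all of (R2). The second half of (R1) is monotonicity. The rules remain true for a process started from all plus at time $0$, if its subblocks are declared plus in the windows $w\le0$. The mirror rules hold as well, and we write $\bar Y_w$ for the mirror image of $Y_w$.

Let $\chi_a(w)$ be the indicator that $D_{a,w'}^{b/2}$ occurs for some $w'\in[w-L(b/2),w]$. For a tick $\tau$ in window $w$, put
\[
Z_B(\tau)=\sum_{a\subset B}\big(2\chi_a(w-1)+\Delta_a(\tau)\big).
\]
This is a decreasing function of the noise. A \emph{break} is a tick with $Z_B(\tau)>N/5$.

\begin{lem}[Staying in the plus state]\label{stay}
\textup{(i)} Let $B_1,\dots,B_n$ be distinct $(l+1)$-blocks inside one $J(l+1)$-block. For arbitrary ticks $\tau_i$,
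\begin{equation}\label{Z}
\E\exp\Big(\frac\rho{40}\sum_{i=1}^nZ_{B_i}(\tau_i)\Big)\le\exp\Big(nN\Big(\frac{\rho\kappa}{40}+e^{-\rho/10}\Big)\Big).
\end{equation}
The probability that each $B_i$ has a break in a given interval $I_i$ of length $2T'$ is at most $e^{-nN\rho/250}$.

\textup{(ii)} Suppose that all but $f\le N/100$ subblocks are plus in both windows $w_0-1$ and $w_0$, and that there is no break from window $w_0$ on. On the good event we then have, from window $w_0$ on,
\[
N(1-m_B)\le2f+Z_B(\tau),\qquad m_B\ge3/4 .
\]
\end{lem}

\begin{proof}
(i) We claim that for any $k\le nN$ distinct subblocks and any windows,
\begin{equation}\label{susp}
\P\big(\chi_{a_1}(w_1)=\dots=\chi_{a_k}(w_k)=1\big)\le e^{-k\rho/5}.
\end{equation}
Take a union bound over the windows $w_i'$ in which the events $D^{b/2}$ occur. Partition the indices into classes, by linking $i$ and $j$ when $|w_i'-w_j'|\le2$. Different classes are independent. A class of size one contributes at most
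\[
(L(b/2)+1)\,p(-b/2)\le5\Lambda e^{-\rho/4}.
\]
A class of size $h\ge2$ has at most $5\Lambda e^\Gamma(5k)^h$ possible positions, so by \eqref{multi} it contributes at most $e^{-h\rho}$. There are at most $k^k$ partitions, and $k$ is bounded by a power of $\rho$. This proves \eqref{susp}.

Expanding the product $\prod(1+(e^{\rho/10}-1)\chi)$, we obtain $\E\exp(\frac\rho{10}\sum\chi)\le\exp(nNe^{-\rho/10})$. Now \eqref{Z} follows from Cauchy--Schwarz and (H2), since $\rho/20\le\theta$. The bound on breaks follows from Markov's inequality and a union bound over the $e^{o(N\rho)}$ ticks of each $I_i$.

(ii) We show by induction on $w\ge w_0-1$ that every non-exceptional subblock that is not plus in window $w$ has $\chi_a(w)=1$. There is nothing to prove for $w\le w_0$. If the statement holds in window $w-1$, then (R2) gives both inequalities in window $w$. The inner input there is consequently at least $\frac34b-2b'-\eta b\ge b/2$. Suppose that a non-exceptional $a$ is not plus in window $w$, and let $w'>w_0$ be its last fall. By (R1), $D_{a,w'}^{b/2}$ occurs and no event $U^{b/2}$ occurs for $a$ in $(w',w]$. By (G3), $w-w'<L(b/2)$.
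\end{proof}

\begin{lem}[Climbing]\label{climb}
Let $|u|\le2b'$ and $0\le f\le N/100$, and let $S$ be a set of $k_0$ subblocks. Put
\[
v_k=u+b\big(2(k-f)/N-1\big)-2\eta b .
\]
For each $w_0$ there are $w_1\le w_0+e^\Gamma$ and an increasing event $\mathcal E$, determined by the noise in windows $w_0-2,\dots,w_1$, with
\[
\P(\mathcal E)\ge\Lambda^{-1}\exp\Big(-\sum_{k=k_0}^{N-1}R(-v_k)_+\Big)
\]
and the following property. Suppose that the input is at least $u$, and that all but $f$ members of $S$ are plus in both windows $w_0-1$ and $w_0$. Then on $\mathcal E$ and the good event, all but $f$ subblocks are plus in both windows $w_1-1$ and $w_1$.
\end{lem}

\begin{proof}
List the subblocks outside $S$ as $a_{k_0},\dots,a_{N-1}$. After window $w_0$ take consecutive periods $k=k_0,\dots,N-1$, where period $k$ has $n_k=\lceil N^{-3}/p(|v_k|)\rceil$ windows. Their total length is at most $e^\Gamma$. Let $w_1$ be the last window. The event $\mathcal E$ requires that:
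\begin{itemize}
\item $Y_w\le\eta N$ for $w_0\le w\le w_1$;
\item in period $k$, no subblock has an event $D^{v_k}$;
\item in period $k$, $a_k$ has an event $U^{v_k}$ in some window other than the last.
\end{itemize}
The first two requirements fail with probability at most
\[
2e^{\Gamma-c\eta N\Gamma}+\sum_kNn_kp(-v_k)\le1/2 .
\]
For a given $k$ the third has probability at least
\[
cN^{-3}p(v_k)/p(|v_k|)=cN^{-3}e^{-R(-v_k)_+}.
\]
All these events are increasing, so the Harris inequality gives the bound on $\P(\mathcal E)$.

Suppose that at least $k-f$ members of $S\cup\{a_j:j<k\}$ are plus in both of the two windows preceding period $k$. By (R2), the inner input is at least $v_k$ in the second of these windows. By (R1) and (R2), window after window, no subblock falls in period $k$ and the inner input stays at least $v_k$. Hence $a_k$ is plus in the last two windows of the period. Induction on $k$ completes the proof.
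\end{proof}

\subsection{The renormalized rates}\label{rates}

We define $\Sigma$ by \eqref{Sigma}. By (H1), $cN\rho\le\Sigma(u)\le3N\rho$ for $|u|\le2b'$.

\begin{prop}\label{rate}
For $|u|\le2b'$, with $u_-=\max\{-u,0\}$,
\[
-C\eta N\rho\le\log p'(u)-\log(Me^{-\Gamma})+\Sigma(u)\le C\eta N\rho+\frac N{2b}\int_0^{u_-}R(v)\,dv .
\]
\end{prop}

\begin{proof}
\emph{Lower bound.} Apply Lemma \ref{climb} with $S=\emptyset$ and $f=0$. Since $R$ is monotone and bounded by $5\rho$, comparison of the sum with an integral gives $\P(\mathcal E)\ge P_0:=\exp(-\Sigma(u)-C\eta N\rho)$. At least $Me^{-\Gamma}/2$ independent translates of $\mathcal E$ fit in $(0,T']$. As $MP_0\le1$, one of them occurs with probability at least $cMe^{-\Gamma}P_0$. The absence of breaks in $(0,2T']$ is an increasing event of probability at least $1/2$. On these two events and the good event, Lemma \ref{stay}(ii) shows that the process started from all minus has $m_B\ge3/4$ throughout $(T',2T']$. The Harris inequality gives
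\[
p'(u)\ge cMe^{-\Gamma}P_0-2e^{-100N\rho},
\]
and the last term can be absorbed.

\emph{Upper bound.} We estimate $p'(-u)$. This is the probability that the process with input $u$, started from all plus at time $0$, is minus in $(T',2T']$. We work on the good event. Put now
\[
v_k=u+b(1-2k/N)-2\eta b .
\]
By (R2), the inner input is at least $v_k$ in window $w$ whenever $K_{w-1}\le k$ and $Y_w\le\eta N$. Let $k^*\ge1$ be the largest integer $k\le(1-\eta)N/2$ with $R(v_k)\ge4\eta\rho$.

\emph{Step 1: clusters.} Call a window $w\in[1,2M]$ \emph{active} if some subblock falls in it or $Y_w>\eta N$. Link active windows at distance at most $2$, and call the resulting classes \emph{clusters}. An active window requires $Y_w>\eta N$ or an event $D^{-2b}_{a,w}$, and this has probability at most $e^{-\Gamma/2}$. A cluster spanning more than $\Lambda$ windows requires $\Lambda/5$ independent events of probability at most $2e^{-\Gamma/2}$. We discard this negligible possibility.

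Let the $i$-th cluster begin at $w_i$ and end at $e_i$, and put $k_i=K_{w_i-2}$. Let $j_i$ be the number of distinct subblocks that fall in the cluster, increased by $\lceil\max Y_w\rceil$ if this maximum over the cluster exceeds $\eta N$. Then $1\le j_i\le3N$, and $K_w\le k_i+j_i$ for $w_i-2\le w<w_{i+1}$. In particular $k_{i+1}\le k_i+j_i$.

If the process is minus in $(T',2T']$, then $2K_{w-1}+Y_w\ge N$ for some $w$, by (R2). Whether or not $Y_w>\eta N$, it follows that some cluster has $k_i+j_i\ge k^*$. Take the first such cluster, go back to the last cluster up to it with $k_i=0$, and renumber this sequence of clusters as $1,\dots,n$. Thus $k_1=0$, and
\[
0<k_{i+1}\le k_i+j_i<k^*\quad(i<n),\qquad k_n+j_n\ge k^* .
\]
Between clusters $i$ and $i+1$ no subblock falls, and the inner input is at least $v_{k_i+j_i}$. Since $k_{i+1}>0$, rule (R1) and (G3) force
\begin{equation}\label{gap}
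w_{i+1}-e_i\le2L(v_{k_i+j_i}).
\end{equation}

\emph{Step 2: the cost of a cluster.} If $j_i=1$, the inner input is at least $v_{k_i}$ in windows $w_i-1$ and $w_i$. Hence $D_{a,w_i}^{v_{k_i}}$ occurs for some $a$, which has probability at most $Np(-v_{k_i})$.

If $j_i\ge2$, one of two things happens in $[w_i,e_i]$. Either some $Y_w$ exceeds $\max\{\eta N,j_i/2-1\}$, or at least $\max\{2,j_i/2\}$ distinct subblocks have an event $D^{-2b}$. By Lemma \ref{coinc} and a union bound over subblocks and windows, this has probability at most $e^{-\Gamma-cj_i\Gamma}$.

For fixed values of all the $(k_i,j_i,w_i,e_i)$, these are events of the noise alone. They are independent for different $i$, because $w_{i+1}-e_i\ge3$.

\emph{Step 3: summation.} Put $\psi_h=\Lambda^3e^{-R(v_h)}$. For $1\le h\le k^*$ we have $e^{-5\rho}\le\psi_h\le1/\Lambda$. For $i<n$, multiply the cost of cluster $i$ by the number of choices of $e_i$ and, using \eqref{gap}, of $w_{i+1}$. When $j_i=1$ the result is at most
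\[
CN\Lambda^2\,\frac{p(-v_{k_i})}{p(v_{k_i+1})}\le\psi_{k_i+1},
\]
because $p(-v_{k_i})\le p(-v_{k_i+1})$. When $j_i\ge2$ it is at most $C\Lambda^2e^{-cj_i\Gamma}\le e^{-5j_i\rho}$, because $v_{k_i+j_i}>0$. In both cases it is at most $\prod_{k_i<h\le k_i+j_i}\psi_h$. In the same way, the last cluster contributes at most $e^{-\Gamma+5\rho}\prod_{k_n<h\le k^*}\psi_h$.

Together these products contain at least $n$ factors $\psi_h$, and every $h\in[1,k^*]$ appears. Their total is therefore at most $\Lambda^{-n}\prod_{h\le k^*}(\Lambda\psi_h)$. There are at most $2M$ choices of $w_1$ and $(3N^2)^n$ choices of the $(k_i,j_i)$. Summing over $n$, we find
\[
p'(-u)\le2Me^{-\Gamma+5\rho}\exp\Big(-\sum_{h=1}^{k^*}\big(R(v_h)-4\eta\rho\big)\Big)+3e^{-100N\rho}.
\]
By the choice of $k^*$, the sum in the exponent is at least
\[
\frac N{2b}\int_u^{u+b}R(v)_+\,dv-C\eta N\rho=\Sigma(-u)-\frac N{2b}\int_0^{u_+}R(v)\,dv-C\eta N\rho .
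\]
Replacing $u$ by $-u$ gives the upper bound.
\end{proof}

\begin{prop}\label{H1}
The estimate \eqref{map} holds, and (H1) holds at level $l+1$.
\end{prop}

\begin{proof}
Apply Proposition \ref{rate} at $u\ge0$ and at $-u$, and subtract. We have $\eta N\le N^{1-s-2\gamma}$. The extra integral appears only at $-u$, and by (H1) it is at most $N^{1-s}R(2b')\le5N^{1-s-\gamma}\rho$. This proves \eqref{map}.

On $[b-2b',b+2b']$ we have $0.9\rho\le R\le1.1\rho$. Hence the main term $\frac N{2b}\int_{b-u}^{b+u}R$ vanishes at $u=0$ and has slope between $0.9$ and $1.1$ times $N^{1-s}\rho/b'$. It follows that
\[
0.85\,N^{1-s}\rho\le\rho'\le1.15\,N^{1-s}\rho .
\]
In units of $N^{1-s}\rho$ it follows also that
\[
R'(1.01b')-R'(0.99b')\le0.022+o(1),\qquad R'(b'/2)\ge0.45-o(1),\qquad R'(v)\le1.1\,v/b'+CN^{-2\gamma}.
\]
These give the first line of (H1) and the bounds on $\rho'$. Finally, Proposition \ref{rate} gives $\Gamma'=\Sigma(0)+o(N\rho)$, and $N\rho/16\le\Sigma(0)\le N\rho/2$. This yields the bounds on $\Gamma'$, and also $T'/T_0\le e^{\Gamma'}$.
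\end{proof}

\subsection{Fluctuations of the magnetization}

\begin{prop}\label{H2}
Property (H2) holds at level $l+1$.
\end{prop}

\begin{proof}
By Jensen's inequality we may replace $\theta'$ by the larger number $\lambda=2\cdot10^{-4}N\rho$. Different $J(l+1)$-blocks are independent, so we may assume that $B_1,\dots,B_n$ lie in one of them. Then $n$ is bounded by a power of $\rho$.

The variable $\Delta'_{B_i}(\tau_i)$ refers to a process started from all plus and run within an interval $I_i$ of length $2T'$. Let $\mathcal B_i$ be the event of a break in $I_i$, and let $\mathcal N$ be the union of the negligible parts of the complements of the $n$ good events. Lemma \ref{stay}(ii), with $f=0$, gives
\[
\Delta'_{B_i}(\tau_i)\le N^{-1}Z_{B_i}(\tau_i)+2\cdot\mathbf 1_{\mathcal B_i}+2\cdot\mathbf 1_{\mathcal L_{B_i}}+2\cdot\mathbf 1_{\mathcal N}.
\]
Apply H\"older's inequality with four equal exponents. Since $4\lambda/N\le\rho/40$, \eqref{Z} gives
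\[
\E\exp\Big(\frac{4\lambda}N\sum_iZ_{B_i}(\tau_i)\Big)\le\exp\big(4n\lambda\kappa+nNe^{-\rho/10}\big).
\]
Since $8\lambda=N\rho/625$, expanding the product and using Lemma \ref{stay}(i) gives
\[
\E\exp\Big(8\lambda\sum_i\mathbf 1_{\mathcal B_i}\Big)\le\big(1+e^{8\lambda-N\rho/250}\big)^n\le\exp\big(ne^{-N\rho/500}\big).
\]
The same bound holds for the independent events $\mathcal L_{B_i}$. The fourth expectation is at most $1+ne^{8n\lambda-\sqrt\Lambda}\le1+e^{-\rho}$. Altogether
\[
\E\exp\Big(\lambda\sum_i\Delta'_{B_i}(\tau_i)\Big)\le\exp\big(n\lambda\kappa+ne^{-\rho/20}\big)\le e^{n\lambda\kappa'} .\qedhere
\]
\end{proof}

\subsection{Loss of memory}\label{memory}

It remains to exclude slow variables hidden inside the plus state. We use the splitting argument for monotone chains \cite{DF,KS}. To reverse the order of two solutions, we flip a few subblocks in the upper one.

\begin{lem}[Coalescence]\label{coal}
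Let $|v|\le2b'$. Start two floored processes with input $v$, from all plus and all minus, at the beginning of a window. With probability at least $1-N^{-3}$ they coincide after $q^2$ windows.
\end{lem}

\begin{proof}
Cut time into $q$ \emph{rounds} of $q$ windows. Let $\mathcal H$ be generated by the Brownian increments during the $\ell_{l+1}$ time units before each endpoint of a round. Given $\mathcal H$, the random monotone maps that describe the evolution over the different rounds are independent. We claim that each such map $\Psi$ satisfies, for every increasing function $\varphi$ of the configuration,
\begin{equation}\label{contr}
\E\big[\varphi(\Psi(+))-\varphi(\Psi(-))\,\big|\,\mathcal H\big]\le(1-q^{-1/2})\big(\varphi(+)-\varphi(-)\big).
\end{equation}
We can then iterate, beginning with $\varphi$ equal to the number of plus spins. The probability that the two processes differ at the end is at most $N^{l+1}e^{-\sqrt q}\le N^{-3}$.

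To prove \eqref{contr}, let $X^\pm$ be the floored processes started from all plus and all minus after a quarter of the round. Let $w$ be the middle window of the round. Up to time $wT$, these processes and their good events are independent of $\mathcal H$. Put $v_*=v+b(1-2\eta)$, and let $\Xi$ be the configuration on $B$ whose restriction to each subblock $a$ is $X_{a,w}^{v_*,+}(wT)$.

First, $X^-(wT)\ge\Xi$ with probability at least $0.9$. Indeed, with this probability the good event holds, $Y_w\le\eta N$, and no event $D^{b/2}$ occurs in the last $L(b/2)+2$ windows up to $w$. The floor keeps the inner input above $b/2$. By (G3) and (R1), all subblocks are then plus in windows $w-1$ and $w$. By (R2), the inner input is at least $v_*$ in window $w$, and (G2) gives the assertion.

Second, fix $\lceil2\eta N\rceil$ subblocks. Let $\mathcal D$ be the decreasing event that $D_{a,w-1}^{2b}$ occurs for all of them and that $\bar Y_w\le\eta N$. By the Harris inequality,
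\[
\P(\mathcal D)\ge\tfrac12\,p(-2b)^{3\eta N}\ge\exp\big(-CN^{(1+s)/2}\rho\big)\ge4q^{-1/2}.
\]
On $\mathcal D$ and the good event, the chosen subblocks of $X^+$ are minus in window $w-1$. The mirror image of (R2) gives $m_B\le1-3\eta$ in window $w$. The inner input there is at most $v_*$, so $X^+(wT)\le\Xi$.

Now run the floored dynamics from $\Xi$ until the end of the round, and let $F$ be the value of $\varphi$ at the final configuration. This is an increasing function of the noise. Let $y$ be a conditional median of $F$ given $\mathcal H$. By the first point, $\varphi(\Psi(-))\ge y$ with conditional probability at least $0.4$. By the second point and the Harris inequality, $\varphi(\Psi(+))\le y$ with conditional probability at least
\[
\tfrac12\P(\mathcal D)-2e^{-100N\rho}\ge q^{-1/2}.
\]
Since $\varphi(-)\le y\le\varphi(+)$, these two bounds give \eqref{contr}.
\end{proof}

\begin{prop}\label{H3}
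Property (H3) holds at level $l+1$.
\end{prop}

\begin{proof}
Let $X$ be a level $l+1$ process on $B$ and let $|v|\le2b'$. Clipping the input, we may assume that it lies in $[v,2b']$. Let $X^*$ be the process with input $v$, started from all plus at the beginning of the given window of level $l+1$. Once $X\ge X^*$, this order persists.

Cut that window into $q$ \emph{stretches} of $q^3$ windows of level $l$. A stretch \emph{fails} if the time average of $m_B$ over it is at least $-N^{-s}$, but $X\ge X^*$ does not hold at its end. We claim that, given the past, each stretch fails with probability at most $N^{-2}$.

After the first $q^2$ windows of the stretch, the events of the noise used below are independent of the past. By Lemmas \ref{coinc}, \ref{stay} and \ref{coal}, outside conditional probability $2N^{-3}$ the following hold on the remainder of the stretch:
\begin{itemize}
\item the good event occurs, there is no break, and $Y_w,\bar Y_w\le N^{1-s}$ in every window;
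\item the floored processes of Lemma \ref{coal} coalesce during the last $q^2$ windows.
\end{itemize}
An \emph{opportunity} is a window, at distance at least $2q^2$ from both ends of the stretch, in which at least $N/2-2N^{1-s}$ subblocks are plus.

Suppose that the average of $m_B$ over the stretch is at least $-N^{-s}$. Then a fraction at least $N^{-s}/2$ of its windows contain a time with $m_B\ge-2N^{-s}$. By the mirror image of (R2), each of these, away from the ends, is preceded by an opportunity. Choosing greedily, we obtain at least $q^2$ opportunities at mutual distance more than $e^\Gamma+6$. Their endpoints are stopping times.

At such an opportunity $w$, let $S$ be the set of plus subblocks. Apply Lemma \ref{climb} with $w_0=w+3$, $u=-2b'$ and $f=\lceil3N^{1-s}\rceil$. Its hypothesis is satisfied, since by (R2) at most $f$ subblocks fall in three windows. The event $\mathcal E$ depends only on $S$ and on the noise after window $w$. At most $CN^{1-s}$ of the $v_k$ with $k\ge|S|$ are negative. The conditional probability of $\mathcal E$ is therefore at least
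\[
\Lambda^{-1}\exp(-CN^{1-s}\rho)\ge q^{-1/2}.
\]
Consequently, the probability that the first $q^2$ of these opportunities exist and that $\mathcal E$ occurs at none of them is at most $(1-q^{-1/2})^{q^2}\le N^{-3}$.

If $\mathcal E$ does occur, Lemma \ref{stay}(ii) gives $m_B\ge3/4$ during the last $q^2$ windows. There $X$ solves the floored dynamics, so it dominates the floored process with input $v$ started from all minus. At the end of the stretch that process equals the floored process started from all plus, which dominates $X^*$. This proves the claim.

Finally, suppose that $X$ is plus in the whole window of level $l+1$. Then at least $k=\lceil qN^{-s}/2\rceil$ stretches have average at least $-N^{-s}$. If $X\ge X^*$ does not hold at the end, all of them fail. This has conditional probability at most
\[
\binom qkN^{-2k}\le(2e/N)^k\le e^{-k}\le\exp(-e^{\rho'}).\qedhere
\]
\end{proof}

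\begin{proof}[Proof of Theorem \ref{RG}]
Lemma \ref{base} starts the induction, and Propositions \ref{H1}, \ref{H2} and \ref{H3} give the step. The conditions imposed on $N$ and $\beta$ do not depend on $l$.
\end{proof}

\subsection{The infinite system}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a site $i$ and a time $t>0$. Since $T_l\to\infty$, we may take $l$ so large that $t\le T_l$. Let $a=A_l(i)$.

At every site and time, $g^{[j]}\to g$ in $L^2$ as $j\to\infty$, and all these fields are continuous in time. Apply Lemma \ref{field} at each level $j\ge l$, to the block $A_{j+1}(i)$ and the interval $[0,t]$. Outside an event of probability at most $\delta_l=\sum_{j\ge l}2e^{-100N\rho_j}$, we obtain
\[
|g-g^{[l]}|\le\eta\sum_{j\ge l}b_j\le2\eta b_l\qquad\text{on }a\times[0,t].
\]
The restriction of $\mu^+$ to $a$ is a level $l$ process with input
\[
\sum_{d>l}\beta_d\Pi_d\mu^++g-g^{[l]} .
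\]
Outside the same event, this input is at least $-2b_l$ up to time $t$. Hence $\mu^+(t)\ge X_{a,0}^{-2b_l,+}(t)$ on $a$.

Let $\tau$ be the tick containing $t$. By (H2) and Jensen's inequality, $\E\Delta_a(\tau)\le\kappa_l\le3e^{-\beta/20}$. By homogeneity,
\[
\E[1-\mu_i^+(t)]=\E[1-m_a(\mu^+(t))]\le3e^{-\beta/20}+2\delta_l .
\]
Letting $l\to\infty$ proves the bound for $\mu^+$. The statement for $\mu^-$ follows by symmetry.
\end{proof}

\end{document}
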